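\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The constant in von Neumann's inequality for matrix tuples]{The growth of the constant in von Neumann's inequality for row contractive matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_n$ be the least constant such that
\[
  \|p(T)\| \le C_n \sup_{z \in \bB_d} |p(z)|
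\]
for all polynomials $p$ and all commuting row contractions $T$ on $\bC^n$, in any number $d$ of variables. Hartz, Richter and Shalit showed that $C_n$ is finite. We prove that $C_n = n^{\Theta(\log\log n)}$. More generally, we determine the logarithm of the best constant for $d$-tuples up to absolute factors, simultaneously for all $d$ and $n$. This constant is polynomially bounded in $n$ if and only if $d = O(\log n)$. The upper bounds rest on an estimate for tensors all of whose flattenings have small rank, and the lower bounds come from determinants.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{commuting row contraction} is a tuple $T = (T_1,\ldots,T_d)$ of commuting Hilbert space operators with $\sum_i T_i T_i^* \le I$. Write $\|p\|_\infty$ for the supremum of $|p|$ on the Euclidean unit ball $\bB_d \subset \bC^d$, and let $C_{d,n}$ be the least constant such that
\[
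  \|p(T)\| \le C_{d,n} \|p\|_\infty
\]
for all $p \in \bC[z_1,\ldots,z_d]$ and all commuting row contractions $T$ on $\bC^n$. These constants are nondecreasing in $d$ and in $n$. The main theorem of Hartz, Richter and Shalit \cite{HRS22} says that $C_n = \sup_d C_{d,n}$ is finite for every $n$.

Our main result identifies the rate at which $C_n$ grows.

\begin{thm}\label{thm:main}
There is an absolute constant $A$ such that for all $n \ge 2$,
\[
  n^{\frac14 \log_2\log_2 n - 2} \le C_n \le n^{2\log_2\log_2 n + A}.
\]
\end{thm}

We also find how the constant depends on the number of variables. Throughout the paper, we put
\[
  L = \log_2 n \quad\text{and}\quad \Delta = \max\{1, \min\{d/L, L\}\}.
\]

\begin{thm}\label{thm:two_parameter}
There are absolute constants $c, A > 0$ such that for all $d \ge 2$ and $n \ge 3$,
\[
  (2\Delta)^{cL} \le C_{d,n} \le (2\Delta)^{AL}.
\]
\end{thm}

Thus there are three regimes. Up to absolute factors, $\log C_{d,n}$ equals $L$ when $d \le L$, equals $L\log(2d/L)$ when $L \le d \le L^2$, and equals $L \log L$ when $d \ge L^2$. In particular, for a sequence $d(n)$, the constants $C_{d(n),n}$ are bounded by a power of $n$ exactly when $d(n) = O(\log n)$. In the cases left out of Theorem \ref{thm:two_parameter} the constant is $1$, by von Neumann's inequality and \cite[Section 3]{HRS22}. We do not determine the best coefficient of $\log_2\log_2 n$ in Theorem \ref{thm:main}, and we make no attempt to optimize $A$.

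Let us compare this with earlier work. Drury \cite{Dru78} observed that for $d \ge 2$ no constant works on all Hilbert spaces. The bound proved in \cite[Section 4]{HRS22} is
\[
  C_{d,n} \le \big(2\min\{C(d)\sqrt{d},\, C(n')\sqrt{n'}\}\big)^{n-1}, \qquad n' = \lfloor n^2/4 \rfloor + 1,
\]
where $C(d) \ge 1$ is the constant in Gleason's problem for $H^\infty(\bB_d)$. For fixed $d$ this is exponential in $n$, and the resulting bound for $C_n$ is at least $n^{n-1}$. The lower bounds given there grow like a power of $n$; for instance, $C_{2,n} \ge n^{1/8}$ for large $n$. Piekarz \cite{Pie23} showed that $C_{d,3} = C_{2,3}$ for $d \ge 2$ and estimated this number. Kiri \cite{Kir26} extended the method of \cite{HRS22} to other operator balls, again with constants exponential in $n$.

The proofs in \cite{HRS22,Kir26} remove one dimension at a time and lose a fixed factor at each step. We use the size of the matrices in a different way: the bilinear form $(g,h) \mapsto \langle g(T)h(T)x,y\rangle$ has rank at most $n$. Each of our steps loses a factor of at most $n$, but in effect only $O(\log\log n)$ steps are needed.

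Section \ref{sec:prelim} collects two tools. One is an elementary estimate for traces. The other is the multiplicativity of the injective norm on tensors that are paired with their complex conjugates, which is due to the recent preprint \cite{Conj26}. Since our dimension-free bound depends on this fact, we include a complete proof in the appendix.

In Section \ref{sec:tensors}, we show that if all flattenings of a tensor of order $k$ have rank at most $n$, then its projective norm is at most $n^{2\lceil \log_2 k\rceil}$ times its Euclidean norm. This is adequate for polynomials whose degree is a power of $\log n$. In Section \ref{sec:Fock}, we remove the dependence on the degree by a localization argument in the Fock space. There we also prove a second estimate, which is better for small $d$. These results are transferred to the ball in Section \ref{sec:VNI}, where Theorem \ref{thm:upper} gives the upper bounds. Section \ref{sec:lower} contains the lower bounds and completes the proofs of Theorems \ref{thm:main} and \ref{thm:two_parameter}.

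\section{Preliminaries on tensor norms}\label{sec:prelim}

In this section and the next, $H_i$ and $K_i$ denote spaces of the form $\bC^r$. Inner products are linear in the first variable. We write $\|\cdot\|$ for the Euclidean norm of a tensor, $\overline{u}$ for the entrywise conjugate of $u$, and $\|\cdot\|_{S_p}$ for the Schatten $p$-norm of an operator.

The \emph{injective norm} of $u \in H_1 \otimes \cdots \otimes H_m$ is
\[
  \eps(u) = \max\{ |\langle u, x_1 \otimes \cdots \otimes x_m\rangle| : \|x_i\| \le 1\}.
\]
By a theorem of Banach \cite{Ban38} (see also \cite{FL18}), if $u$ is symmetric, then the maximum is attained with $x_1 = \cdots = x_m$. We will also use the norm $\gamma$ given by
\begin{align*}
  \gamma(u)^2 &= \max\{ \|(Y_1 \otimes \cdots \otimes Y_m)u\|^2 : \|Y_i\|_{S_4} \le 1\} \\
  &= \max\{ \langle (X_1 \otimes \cdots \otimes X_m)u,u\rangle : X_i \ge 0,\ \|X_i\|_{S_2} \le 1\},
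\end{align*}
where $X_i$ and $Y_i$ act on $H_i$. Clearly $\gamma(u) \le \|u\|$.

Let $v \in K_1 \otimes \cdots \otimes K_m$, and let $X_i : H_i \to K_i$ be arbitrary operators. The polar decomposition gives $X_i = |X_i^*|^{1/2} U_i |X_i|^{1/2}$ with $\|U_i\| \le 1$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
  |\langle (X_1 \otimes \cdots \otimes X_m)u,v\rangle| \le \gamma(u)\gamma(v) \prod_{i=1}^m \|X_i\|_{S_2}.
\end{equation}
The \emph{Kronecker product} $u \boxtimes v$ is $u \otimes v$, regarded as a tensor of order $m$ with factors $H_i \otimes K_i$. Unit vectors in $H_i \otimes K_i$ correspond to operators of Hilbert--Schmidt norm one. Hence \eqref{eq:CS} and the definition of $\gamma$ show that
\begin{equation}\label{eq:pairing}
  \eps(u \boxtimes v) \le \gamma(u)\gamma(v) \quad\text{and}\quad \eps(u \boxtimes \overline{u}) = \gamma(u)^2.
\end{equation}

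The injective norm is not multiplicative under Kronecker products, as the example of Werner and Holevo \cite{WH02} shows. It is, however, multiplicative on tensors of the form $u \boxtimes \overline{u}$ \cite{Conj26}. We need this in the following form, which is proved in Appendix \ref{sec:appendix}.

\begin{thm}\label{thm:mult}
If $u$ and $v$ are tensors of the same order, then $\gamma(u \boxtimes v) = \gamma(u)\gamma(v)$.
\end{thm}

The next lemma is our main way of exploiting a bound on the rank.

\begin{lem}\label{lem:trace}
Let $U$ be a vector space, let $V$ be a normed space, and let $\beta : U \times V \to \bC$ be a bilinear form of rank at most $n$. Given finitely many $u_r \in U$ and $v_r \in V$, define $P : V \to V$ by $Pv = \sum_r \beta(u_r,v)v_r$. Then
\[
  \Big|\sum_r \beta(u_r,v_r)\Big| \le n\|P\|.
\]
\end{lem}

\begin{proof}
The sum is the trace of the finite rank operator $P$. Since $P$ vanishes on the subspace $\{v : \beta(\cdot,v) = 0\}$, its rank is at most $n$. So it has at most $n$ nonzero eigenvalues, counted with multiplicity, and each has modulus at most $\|P\|$.
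\end{proof}

\section{Tensors with flattenings of small rank}\label{sec:tensors}

Fix $H_1,\ldots,H_k$. For $B \subset [k] = \{1,\ldots,k\}$, let $H_B = \bigotimes_{i \in B} H_i$, with $H_\emptyset = \bC$. The \emph{flattenings} of a linear functional $\psi$ on $H_{[k]}$ are the bilinear forms $(u,v) \mapsto \psi(u \otimes v)$ on $H_B \times H_{B^c}$, where $B \subset [k]$.

We will pass from the Euclidean norm to the injective norm through a family of norms indexed by partitions. For each $i$, fix a bounded set $\cY_i$ of operators on $H_i$ that contains an invertible operator. If $\pi$ is a partition of $[k]$ and $B \subset [k]$, let $\cA(\pi,B)$ consist of all operators on $H_B$ of the form
\[
  \Big(\bigotimes_{J \in \pi} Z_J\Big)\Big(\bigotimes_{i \in B} Y_i\Big),
\]
where $Y_i \in \cY_i$, and where $Z_J$ acts on $H_{J \cap B}$ and satisfies $\|Z_J\|_{S_4} \le 1$. Define a norm on $H_B$ by
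\[
  \|u\|_\pi = \sup\{ \|Ru\| : R \in \cA(\pi,B)\}.
\]
In other words, we apply the $Y_i$, group the factors according to $\pi$, and take the supremum of the resulting $\gamma$-norms. If $u \in H_B$ and $v \in H_{B^c}$, then grouping turns $u \otimes v$ into a Kronecker product, because $H_J = H_{J \cap B} \otimes H_{J \cap B^c}$. Therefore Theorem \ref{thm:mult} gives
\begin{equation}\label{eq:submult}
  \|u \otimes v\|_\pi \le \|u\|_\pi \|v\|_\pi.
\end{equation}

The point of the following lemma is that all blocks of a partition can be split at once, at the cost of a single factor $n$.

\begin{lem}\label{lem:refine}
Let $\psi$ be a linear functional on $H_{[k]}$ whose flattenings have rank at most $n$. Let $\pi$ be a partition of $[k]$, let $B \subset [k]$, and let $\pi'$ consist of the nonempty sets $J \cap B$ and $J \cap B^c$ with $J \in \pi$. If $|\psi(w)| \le K\|w\|_\pi$ for all $w \in H_{[k]}$, then $|\psi(w)| \le nK\|w\|_{\pi'}$ for all $w \in H_{[k]}$.
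\end{lem}

\begin{proof}
Write $w = \sum_r u_r \otimes v_r$ with $u_r \in H_B$ and $v_r \in H_{B^c}$. Define $P$ on $(H_{B^c}, \|\cdot\|_\pi)$ by $Pv = \sum_r \psi(u_r \otimes v)v_r$. By Lemma \ref{lem:trace}, it suffices to show that $\|P\| \le K\|w\|_{\pi'}$.

Let $R' \in \cA(\pi,B^c)$ and let $\xi \in H_{B^c}$ be a unit vector. Then
\[
  \langle R'Pv,\xi\rangle = \psi(u \otimes v), \quad\text{where } u = \sum_r \langle R'v_r,\xi\rangle u_r.
\]
For every $R \in \cA(\pi,B)$, we have $R \otimes R' \in \cA(\pi',[k])$, and so
\[
  \|Ru\| \le \|(R \otimes R')w\| \le \|w\|_{\pi'}.
\]
Thus $\|u\|_\pi \le \|w\|_{\pi'}$. The hypothesis and \eqref{eq:submult} now give $|\langle R'Pv,\xi\rangle| \le K\|w\|_{\pi'}\|v\|_\pi$. Taking the supremum over $R'$ and $\xi$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:tensor}
Let $\psi$ be a linear functional on $H_1 \otimes \cdots \otimes H_k$ whose flattenings have rank at most $n$, and let $\|\psi\|$ be its Euclidean norm. Then for every tensor $w$,
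\[
  |\psi(w)| \le n^{2\lceil \log_2 k\rceil} \|\psi\|\, \eps(w).
\]
\end{thm}

\begin{proof}
Let $t = \lceil \log_2 k\rceil$. Binary digits provide $t$ subsets of $[k]$ that separate its points. Splitting along these sets in turn leads from the partition with one block to the partition into singletons. For tensors of order one, $\gamma$ is the Euclidean norm. Hence $t$ applications of Lemma \ref{lem:refine} show that if
\begin{equation}\label{eq:before}
  |\psi(w)| \le K \sup_{Y_i \in \cY_i} \|(Y_1 \otimes \cdots \otimes Y_k)w\| \quad\text{for all } w,
\end{equation}
then
\[
  |\psi(w)| \le n^t K \sup_{Y_i \in \cY_i} \gamma\big((Y_1 \otimes \cdots \otimes Y_k)w\big) \quad\text{for all } w.
\]

We use this implication twice. With $\cY_i = \{I\}$, it gives $|\psi(w)| \le n^t\|\psi\|\gamma(w)$. This is again an inequality of the form \eqref{eq:before}, now with $\cY_i$ equal to the unit ball of $S_4$. Since $\|ZY\|_{S_2} \le \|Z\|_{S_4}\|Y\|_{S_4}$, the second application gives
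\[
  |\psi(w)| \le n^{2t}\|\psi\| \sup\{ \|(X_1 \otimes \cdots \otimes X_k)w\| : \|X_i\|_{S_2} \le 1\}.
\]
If $\|X_i\|_{S_2} \le 1$, then $X_i^*X_i$ is a convex combination of $0$ and rank one projections. It follows that $\|(X_1 \otimes \cdots \otimes X_k)w\|^2 \le \eps(w)^2$.
\end{proof}

\section{Functionals of finite rank on the Fock space}\label{sec:Fock}

Let $\cE$ be the algebra of entire functions on $\bC^d$ spanned by the functions $p(z)e^{\langle z,a\rangle}$, where $p$ is a polynomial and $a \in \bC^d$. For each $f \in \cE$, there are finitely many $u_r, v_r \in \cE$ with
\begin{equation}\label{eq:midpoint}
  f\Big(\frac{z+w}{2}\Big) = \sum_r u_r(z)v_r(w), \quad\text{and hence}\quad f = \sum_r u_r v_r.
\end{equation}
The \emph{rank} of a linear functional $\ell$ on $\cE$ is the rank of the Hankel form $(g,h) \mapsto \ell(gh)$. Hankel forms on the Fock space were studied by Janson, Peetre and Rochberg \cite{JPR87}. We need estimates with good dependence on $d$, and we prove these directly.

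For $t, s > 0$, let
\[
  d\mu_t(z) = (\pi t)^{-d} e^{-|z|^2/t}\,dz \quad\text{and}\quad [f]_s = \sup_{z \in \bC^d} |f(z)|e^{-s|z|^2}.
\]
If $f = \sum_\alpha c_\alpha z^\alpha \in \cE$, then the series converges in $L^2(\mu_1)$, and $\|f\|_{L^2(\mu_1)}^2 = \sum_\alpha \alpha!\,|c_\alpha|^2$. Let $\cL(d,n)$ be the set of functionals $\ell$ of rank at most $n$ that satisfy $|\ell(f)| \le \|f\|_{L^2(\mu_1)}$ for all $f \in \cE$. Put
\[
  M_s(d,n) = \sup\{ |\ell(f)| : \ell \in \cL(d,n),\ f \in \cE,\ [f]_s \le 1\}.
\]
Evaluation at the origin shows that $M_s(d,n) \ge 1$.

The quantity relevant to von Neumann's inequality is $M_{1/2}$. For $s < 1/2$, terms of high degree are exponentially damped, which makes $M_s$ easier to estimate. The first lemma reduces the critical exponent to a smaller one.

\begin{lem}\label{lem:localize}
We have $M_{1/2}(d,n) \le nM_{3/8}(d,n)$.
\end{lem}

\begin{proof}
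For $w \in \bC^d$, the Weyl operator $(W_w g)(z) = g(z-w)e^{\langle z,w\rangle - |w|^2/2}$ is a bijection of $\cE$, and
\begin{equation}\label{eq:Weyl}
  |(W_w g)(z)|e^{-|z|^2/2} = |g(z-w)|e^{-|z-w|^2/2}.
\end{equation}
So $W_w$ preserves the norm of $L^2(\mu_1)$. Moreover, $W_w(gh) = g(\cdot - w)\,W_w h$. It follows that $\ell \circ W_w \in \cL(d,n)$ whenever $\ell \in \cL(d,n)$.

Let $\ell \in \cL(d,n)$ and $[f]_{1/2} \le 1$. We apply Lemma \ref{lem:trace} to the Hankel form of $\ell$ and the decomposition \eqref{eq:midpoint}, with $V = (\cE, [\,\cdot\,]_{1/4})$. This gives $|\ell(f)| \le n\|P\|$, where
\[
  (Ph)(w) = \ell\Big( f\Big(\frac{\cdot + w}{2}\Big) h \Big).
\]
Suppose that $[h]_{1/4} \le 1$, fix $w$, and let $G(z) = f(\frac{z+w}{2})h(z)e^{-|w|^2/4}$. By the parallelogram law,
\[
  |G(z)|e^{-|z|^2/2} \le \exp\Big( \frac{|z+w|^2}{8} - \frac{|z|^2}{4} - \frac{|w|^2}{4} \Big) = e^{-|z-w|^2/8}.
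\]
By \eqref{eq:Weyl}, this means that $G = W_w g$ with $[g]_{3/8} \le 1$. Therefore
\[
  |(Ph)(w)|e^{-|w|^2/4} = |(\ell \circ W_w)(g)| \le M_{3/8}(d,n),
\]
and so $\|P\| \le M_{3/8}(d,n)$.
\end{proof}

Theorem \ref{thm:tensor} yields a bound that does not involve $d$.

\begin{lem}\label{lem:dimension_free}
There is an absolute constant $A_0$ such that $M_{3/8}(d,n) \le n^{A_0}L^{2L}$ for all $d \ge 1$ and $n \ge 2$.
\end{lem}

\begin{proof}
Let $\ell \in \cL(d,n)$ and $[f]_{3/8} \le 1$, and let $f = \sum_k f_k$ be the homogeneous expansion. Then $\ell(f) = \sum_k \ell(f_k)$ and $|\ell(f_0)| \le 1$.

Fix $k \ge 1$. Let $\Pi : (\bC^d)^{\otimes k} \to \cE$ be the linear map sending $e_{i_1} \otimes \cdots \otimes e_{i_k}$ to $z_{i_1} \cdots z_{i_k}$. Each monomial $z^\alpha$ of degree $k$ is the image of $k!/\alpha!$ basis vectors, so the Cauchy--Schwarz inequality gives $\|\Pi w\|_{L^2(\mu_1)} \le \sqrt{k!}\,\|w\|$. Thus $\psi = \ell \circ \Pi$ has norm at most $\sqrt{k!}$. Its flattenings factor through the Hankel form of $\ell$, so they have rank at most $n$. The symmetric tensor $w$ with $\Pi w = f_k$ satisfies $\eps(w) = \|f_k\|_\infty$, by Banach's theorem. Hence Theorem \ref{thm:tensor} gives
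\[
  |\ell(f_k)| \le n^{2\lceil \log_2 k\rceil}\sqrt{k!}\,\|f_k\|_\infty \le n^2 k^{2L}\sqrt{k!}\,\|f_k\|_\infty.
\]
Cauchy's estimate on the ball of radius $\sqrt{4k/3}$ shows that $\|f_k\|_\infty \le (3e/(4k))^{k/2}$. Since $k! \le e\sqrt{k}\,(k/e)^k$ and $\sqrt{3/4} \le e^{-1/7}$, we obtain
\[
  |\ell(f)| \le 1 + 2n^2 \sum_{k \ge 1} k^{2L + 1/4}e^{-k/7}
  \le 1 + 2n^2 \Big(\frac{28L}{e}\Big)^{2L} \sum_{k \ge 1} k^{1/4}e^{-k/14}.
\]
In the last step we used that the maximum of $x^{2L}e^{-x/14}$ for $x > 0$ is $(28L/e)^{2L}$. As $(28/e)^{2L}$ is a fixed power of $n$, the lemma follows.
\end{proof}

For small $d$, a better bound comes from repeatedly halving the variance of the Gaussian measure.

\begin{lem}\label{lem:doubling}
For all $d \ge 1$ and $n \ge 2$, we have $M_{3/8}(d,n) \le n^{3/2}\max\{1,d/L\}^{L/2}$.
\end{lem}

\begin{proof}
Let $\ell \in \cL(d,n)$. Suppose that $|\ell(f)| \le K\|f\|_{L^p(\mu_t)}$ for all $f \in \cE$, where $2 \le p < \infty$. We claim that
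\begin{equation}\label{eq:doubling}
  |\ell(f)| \le \sqrt{n}\,K\|f\|_{L^{2p}(\mu_{t/2})} \quad\text{for all } f \in \cE.
\end{equation}
By the Hahn--Banach theorem, $\ell(f) = \int f\varphi\,d\mu_t$ for some $\varphi$ with $\|\varphi\|_{L^{p'}(\mu_t)} \le K$, where $1/p + 1/p' = 1$. Let $d\nu = |\varphi|\,d\mu_t$. The Hankel form of $\ell$ has norm at most $1$ and rank at most $n$ on the closure of $\cE$ in $L^2(\nu)$, so its Hilbert--Schmidt norm is at most $\sqrt{n}$. By \eqref{eq:midpoint} and H\"older's inequality,
\begin{align*}
  |\ell(f)|^2 &\le n \iint \Big|f\Big(\frac{z+w}{2}\Big)\Big|^2 d\nu(z)\,d\nu(w) \\
  &\le nK^2 \Big( \iint \Big|f\Big(\frac{z+w}{2}\Big)\Big|^{2p} d\mu_t(z)\,d\mu_t(w) \Big)^{1/p}.
\end{align*}
The image of $\mu_t \times \mu_t$ under $(z,w) \mapsto (z+w)/2$ is $\mu_{t/2}$. This proves \eqref{eq:doubling}.

Now start with $p = 2$ and $t = 1$, and apply the claim $j$ times. If $[f]_{3/8} \le 1$, then with $p = 2^{j+1}$ we find that
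\[
  |\ell(f)| \le n^{j/2}\Big( \int e^{3p|z|^2/8}\,d\mu_{2/p}(z) \Big)^{1/p} = n^{j/2}\,4^{d/p} = n^{j/2}\,2^{d/2^j}.
\]
Let $D = \max\{1,d/L\}$ and choose $j = \lceil \log_2 D\rceil$. Then $2^{d/2^j} \le n$ and $n^{j/2} \le n^{1/2}D^{L/2}$.
\end{proof}

\section{von Neumann's inequality with a quasi-polynomial constant}\label{sec:VNI}

We now show that $C_{d,n}$ exceeds $M = M_{1/2}(d,n)$ by at most a polynomial factor. In this section, $T$ is a commuting row contraction of length $d$ on a space of dimension at most $n$, and $\Phi(X) = \sum_i T_i X T_i^*$. When the joint spectrum of $T$ lies in $\bB_d$, we use the holomorphic functional calculus $f \mapsto f(T)$. It is continuous for locally uniform convergence on $\bB_d$ and compatible with composition; see \cite[Section 2 and Appendix A]{HRS22}.

We begin with homogeneous polynomials.

\begin{lem}\label{lem:homogeneous}
If $p$ is a homogeneous polynomial, then $\|p(T)\| \le M\|p\|_\infty$.
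\end{lem}

\begin{proof}
We may assume that $p$ has degree $k \ge 1$. For unit vectors $x$ and $y$, define
\[
  \ell(f) = e^{-k/2}\langle f(\sqrt{k}\,T)x,y\rangle \qquad (f \in \cE).
\]
This functional has rank at most $n$. Since $\Phi^j(I) \le I$ for all $j$,
\[
  \sum_\alpha \frac{|\ell(z^\alpha)|^2}{\alpha!} \le e^{-k}\sum_\alpha \frac{k^{|\alpha|}}{\alpha!}\|(T^\alpha)^*y\|^2 = e^{-k}\sum_{j \ge 0}\frac{k^j}{j!}\langle \Phi^j(I)y,y\rangle \le 1.
\]
By the Cauchy--Schwarz inequality, $\ell \in \cL(d,n)$. It remains to note that $\ell(p) = (k/e)^{k/2}\langle p(T)x,y\rangle$ and $[p]_{1/2} = (k/e)^{k/2}\|p\|_\infty$.
\end{proof}

For the next two proofs, choose an orthonormal basis $(e_j)$ such that each space $E_j = \operatorname{span}\{e_l : l \ge j\}$ is invariant under $T$. The joint spectrum of $T$ consists of the points $\lambda_j = (\langle T_i e_j,e_j\rangle)_{i=1}^d$.

If the spectrum keeps away from the sphere, then a similarity allows us to sum over all degrees.

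\begin{lem}\label{lem:interior}
Let $0 < \delta < 1$, and suppose that $|\lambda_j| \le 1-\delta$ for all $j$. Then for all $f \in H^\infty(\bB_d)$,
\[
  \|f(T)\| \le 4n^{3/2}\delta^{-1}M\|f\|_\infty.
\]
\end{lem}

\begin{proof}
Let $P_j$ be the orthogonal projection onto $E_j$, and put $D_j = P_j - \Phi(P_j)$. By invariance, $\Phi(P_j) = P_j\Phi(P_j)P_j \le P_j$, so $D_j \ge 0$. Since $P_jT_i^*e_j = \overline{\lambda_{j,i}}\,e_j$, we have
\[
  e_j = \sum_i \overline{\lambda_{j,i}}\,T_ie_j + D_je_j \quad\text{and}\quad \langle D_je_j,e_j\rangle = 1-|\lambda_j|^2.
\]
Given a vector $x$, let $y_j = (\sum_i |\langle T_i^*x,e_j\rangle|^2)^{1/2}$, so that $\sum_j y_j^2 \le \|x\|^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
  |\langle x,e_j\rangle|^2 &\le \Big( |\lambda_j|y_j + (1-|\lambda_j|^2)^{1/2}\langle D_jx,x\rangle^{1/2} \Big)^2 \\
  &\le |\lambda_j|y_j^2 + (1+|\lambda_j|)\langle D_jx,x\rangle.
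\end{align*}
Summing over $j$ gives $\sum_j D_j \ge \frac{\delta}{2}I$. The operator $Q = \sum_j P_j$ satisfies $I \le Q \le nI$ and $Q - \Phi(Q) = \sum_j D_j$. Hence $\Phi(Q) \le r^2Q$, where $r = (1-\frac{\delta}{2n})^{1/2}$.

It follows that the operators $S_i = r^{-1}Q^{-1/2}T_iQ^{1/2}$ form a commuting row contraction. The homogeneous parts $f_k$ of $f$ satisfy $\|f_k\|_\infty \le \|f\|_\infty$. So Lemma \ref{lem:homogeneous}, applied to $S$, gives
\[
  \|f(T)\| \le \sum_{k \ge 0} \sqrt{n}\,r^k\|f_k(S)\| \le \frac{\sqrt{n}\,M}{1-r}\|f\|_\infty.
\]
Finally, $1-r \ge \frac{\delta}{4n}$.
\end{proof}

An automorphism of the ball need not move the whole spectrum away from the sphere. We therefore treat one basis vector at a time.

\begin{prop}\label{prop:transfer}
We have $C_{d,n} \le 64n^4M_{1/2}(d,n)$.
\end{prop}

\begin{proof}
By continuity, it suffices to consider tuples with $\|\Phi(I)\| < 1$. The joint spectrum of such a tuple lies in $\bB_d$, so
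\[
  N = \sup\{ \|f(T)\| : f \in H^\infty(\bB_d),\ \|f\|_\infty \le 1\}
\]
is finite. Let $\delta = 1/(8n^2)$ and fix $j$. Let $\theta$ be the involutive automorphism of $\bB_d$ that interchanges $a = \lambda_j$ and $0$. It satisfies
\[
  1-\langle\theta(z),\theta(w)\rangle = \frac{(1-|a|^2)(1-\langle z,w\rangle)}{(1-\langle z,a\rangle)(1-\langle a,w\rangle)};
\]
see \cite[Theorem 2.2.2]{Rud08}. With $R = (I - \sum_i \overline{a_i}T_i)^{-1}$, this gives
\[
  I - \sum_i \theta_i(T)\theta_i(T)^* = (1-|a|^2)R(I-\Phi(I))R^* \ge 0.
\]
Hence $S = \theta(T)|_{E_j}$ is a commuting row contraction with spectrum in $\bB_d$. By triangularity, $\langle g(S)e_j,e_j\rangle = g(0)$ for every holomorphic function $g$ on $\bB_d$.

Let
\[
  b(z) = \prod_\lambda \frac{|\lambda| - \langle z,\lambda/|\lambda|\rangle}{1-\langle z,\lambda\rangle},
\]
where $\lambda$ runs over the joint eigenvalues of $S$ with $|\lambda| > 1-\delta$, repeated according to algebraic multiplicity. Each factor of $b(S)$ is a M\"obius transform of a contraction, so $\|b(S)\| \le 1$. The factor belonging to $\lambda$ is nilpotent on the joint generalized eigenspace of $\lambda$. Hence the range of $b(S)$ lies in the sum $E'$ of the joint generalized eigenspaces with $|\lambda| \le 1-\delta$. Moreover, $b(0) \ge (1-\delta)^n \ge 1-n\delta$, so
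\[
  \|e_j - b(S)e_j\|^2 \le 2-2b(0) \le 2n\delta = \frac{1}{4n}.
\]

Now let $\|f\|_\infty \le 1$. On $E'$, the operator $f(T)$ agrees with $(f \circ \theta)(S|_{E'})$, and Lemma \ref{lem:interior} applies to $S|_{E'}$. Thus
\[
  \|f(T)e_j\| \le \|f(T)b(S)e_j\| + N\|e_j - b(S)e_j\| \le 32n^{7/2}M + \frac{N}{2\sqrt{n}}.
\]
Since $\|f(T)\| \le \sqrt{n}\max_j\|f(T)e_j\|$, we conclude that $N \le 32n^4M + N/2$.
\end{proof}

\begin{thm}\label{thm:upper}
There is an absolute constant $A$ such that for all $d \ge 1$ and $n \ge 2$,
\[
  C_{d,n} \le n^A \min\big\{ L^{2L},\ \max\{1,d/L\}^{L/2} \big\}.
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:transfer} and Lemma \ref{lem:localize} give $C_{d,n} \le 64n^5M_{3/8}(d,n)$. Now apply Lemmas \ref{lem:dimension_free} and \ref{lem:doubling}.
\end{proof}

\section{Lower bounds from determinants}\label{sec:lower}

As in \cite[Section 4]{HRS22}, our examples are compressions of the tuple $M_z$ on the Drury--Arveson space $H^2_d$. In this space the monomials are orthogonal, and $\|z^\alpha\|^2 = \alpha!/|\alpha|!$. The tuple $M_z$ is a row contraction, and $M_{z_i}^*q = \frac1j\partial_iq$ if $q$ is homogeneous of degree $j \ge 1$; see \cite{Arv98}. We compress to the span of the derivatives of a single polynomial. Determinants are well suited for this, because they have few linearly independent derivatives (see \cite{Sha15}) and small supremum norm. The second feature was used by Derksen \cite{Der16} in his study of the nuclear norm of the determinant tensor.

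\begin{lem}\label{lem:det}
Let $m_1,\ldots,m_s$ be positive integers with sum $k$. If $d \ge \sum_r m_r^2$ and $n \ge 4^k$, then $C_{d,n}^2 \ge \prod_r m_r!$.
\end{lem}

\begin{proof}
Arrange $\sum_r m_r^2$ distinct variables into square matrices $Z_r$ of size $m_r$, and let $p = \prod_r \det Z_r$. Let $K \subset H^2_d$ be the span of $p$ and its partial derivatives of all orders. Every nonzero partial derivative of $\det Z_r$ is, up to sign, a minor of $Z_r$, where we include the empty minor $1$. Hence
\[
  \dim K \le \prod_r \sum_{j=0}^{m_r}\binom{m_r}{j}^2 = \prod_r \binom{2m_r}{m_r} \le 4^k.
\]
The space $K$ contains $1$ and is invariant under each $M_{z_i}^*$. So the compression $T$ of $M_z$ to $K$ is a commuting row contraction with $p(T)1 = p$. Since $p$ is a signed sum of $\prod_r m_r!$ distinct squarefree monomials of degree $k$,
\[
  \|p(T)\|^2 \ge \|p\|_{H^2_d}^2 = \frac{1}{k!}\prod_r m_r!.
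\]
On the other hand, $|p(z)|^2$ is the product of the $k$ squared singular values of the matrices $Z_r$, and their sum is at most $|z|^2$. The inequality of arithmetic and geometric means gives $\|p\|_\infty^2 \le k^{-k} \le 1/k!$.
\end{proof}

\begin{thm}\label{thm:lower}
For all $d \ge 1$ and $n \ge 2$, we have $C_{d,n} \ge n^{-2}\Delta^{L/4}$.
\end{thm}

\begin{proof}
If $\Delta < 2$, then the right-hand side is less than $1$. So let $\Delta \ge 2$, and put $k = \lfloor L/2\rfloor$ and $m = \lfloor \Delta/2\rfloor$. Then $\Delta/4 \le m \le k$, $km \le d$ and $4^k \le n$. Write $k$ as a sum of $s = \lceil k/m\rceil \le 2k/m$ positive integers $m_r \le m$. Then $\sum_r m_r^2 \le km \le d$. The exponential series shows that $m_r! \ge m^{m_r}e^{-m}$, so by Lemma \ref{lem:det},
\[
  C_{d,n}^2 \ge m^ke^{-sm} \ge (m/e^2)^k \ge (\Delta/32)^k.
\]
Since $L/2-1 \le k \le L/2$ and $\Delta \le n$, it follows that
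\[
  C_{d,n} \ge \Delta^{L/4-1/2}\,n^{-5/4} \ge n^{-2}\Delta^{L/4}. \qedhere
\]
\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $L^L = n^{\log_2\log_2 n}$. The upper bound is contained in Theorem \ref{thm:upper}. The lower bound is Theorem \ref{thm:lower} for $d \ge L^2$, in which case $\Delta = L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two_parameter}]
Using the first term of the minimum in Theorem \ref{thm:upper} when $d \ge L^2$ and the second term otherwise, we get $C_{d,n} \le 2^{AL}\Delta^{2L}$. This gives the upper bound.

By \cite[Sections 3 and 4]{HRS22}, we have $C_{2,3} > 1$, and $C_{2,n} \ge n^{1/8}$ for all large $n$. So there is $c_0 > 0$ with $C_{d,n} \ge n^{c_0}$ for all $d \ge 2$ and $n \ge 3$. Together with Theorem \ref{thm:lower}, this yields
\[
  (2\Delta)^{L/4} \le n^{9/4}C_{d,n} \le C_{d,n}^{\,1+9/(4c_0)}. \qedhere
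\]
\end{proof}

\begin{rem}
The best constant for matrix-valued polynomials lies between $C_{d,n}$ and $nC_{d,n}$, by \cite[Section 4]{HRS22}. Hence Theorems \ref{thm:main} and \ref{thm:two_parameter} also hold for the completely bounded version of the inequality.
\end{rem}

\begin{rem}
It was left open in \cite[Section 4]{HRS22} whether $C_{2,n} < C_{d,n}$ can occur. By Theorems \ref{thm:upper} and \ref{thm:lower}, it occurs for all sufficiently large $n$ and all $d \ge L^2$. In the range $L \le d \le L^2$, these theorems give the more precise estimate
\[
  n^{-2}(d/L)^{L/4} \le C_{d,n} \le n^A(d/L)^{L/2}.
\]
We expect that $1/4$ is the correct coefficient, both here and in Theorem \ref{thm:main}, but we have not proved this.
\end{rem}

\appendix

\section{An elementary proof of the multiplicativity theorem}\label{sec:appendix}

We prove Theorem \ref{thm:mult}; as noted above, the result is due to \cite{Conj26}. The idea is to take an extremal Kronecker product of $N$ tensors, to find two factors that are almost equal and almost uncorrelated, and to contract them against each other.

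Fix $H_1,\ldots,H_m$ and let $E = H_1 \otimes \cdots \otimes H_m$.

\begin{lem}\label{lem:ratio}
Let $Q$ be a positive definite operator on $E$, and write $\langle u,v\rangle_Q = \langle Qu,v\rangle$. Suppose that $\gamma(u) \le \|u\|_Q$ for all $u \in E$. Then the numbers
\[
  b_N = \max\{ \gamma(u_1 \boxtimes \cdots \boxtimes u_N)^2 : u_j \in E,\ \|u_j\|_Q = 1\}
\]
satisfy $\liminf_{N \to \infty} b_{N-1}/b_N \ge 1$. In particular, $\limsup_{N \to \infty} b_N^{1/N} \le 1$.
\end{lem}

\begin{proof}
For each $N$, choose $u_1,\ldots,u_N$ with $\|u_j\|_Q = 1$ and positive operators $X_i$ on $H_i^{\otimes N}$ with $\|X_i\|_{S_2} = 1$ such that
\[
  \langle XU,U\rangle = b_N, \quad\text{where } U = u_1 \boxtimes \cdots \boxtimes u_N \text{ and } X = X_1 \otimes \cdots \otimes X_m.
\]
We suppress the dependence of these objects on $N$.

\emph{Step 1: consequences of maximality.}
By \eqref{eq:CS}, the left-hand side below is a functional of $Z$ of norm at most $b_N$ on the Hilbert--Schmidt operators. It takes the value $b_N$ at the unit vector $X_i$. Therefore
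\begin{equation}\label{eq:first_order}
  \langle (X_1 \otimes \cdots \otimes X_{i-1} \otimes Z \otimes X_{i+1} \otimes \cdots \otimes X_m)U,U\rangle = b_N\tr(ZX_i)
\end{equation}
for every operator $Z$ on $H_i^{\otimes N}$.

The multilinear map $\Theta(v_1,\ldots,v_N) = b_N^{-1/2}X^{1/2}(v_1 \boxtimes \cdots \boxtimes v_N)$ satisfies $\|\Theta(v_1,\ldots,v_N)\| \le \prod_j\|v_j\|_Q$, and $\xi = \Theta(u_1,\ldots,u_N)$ is a unit vector. Let
\[
  A_jv = \Theta(u_1,\ldots,u_{j-1},v,u_{j+1},\ldots,u_N).
\]
Then $A_j$ is a contraction on the Hilbert space $(E,\langle\cdot,\cdot\rangle_Q)$ with $A_ju_j = \xi$. Hence $A_j^*\xi = u_j$, and we can write
\[
  A_jv = \langle v,u_j\rangle_Q\,\xi + R_jv,
\]
where $R_ju_j = 0$ and the range of $R_j$ is orthogonal to $\xi$.

Suppose that $\langle v_j,u_j\rangle_Q = 0$ for all $j$. The vector-valued polynomial $\zeta \mapsto \Theta(u_1+\zeta v_1,\ldots,u_N+\zeta v_N)$ has constant coefficient $\xi$ and linear coefficient $\sum_j R_jv_j$. Averaging its squared norm over the circle $|\zeta| = t$, we obtain
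\[
  1 + t^2\Big\|\sum_j R_jv_j\Big\|^2 \le \prod_j \big(1+t^2\|v_j\|_Q^2\big).
\]
Letting $t \to 0$ and recalling that $R_ju_j = 0$, we see that the row $R = [R_1 \ \cdots \ R_N]$ is a contraction. Consequently,
\begin{equation}\label{eq:second_order}
  \sum_{j,l}\|R_l^*R_j\|^2 \le \|R^*R\|_{S_2}^2 \le N\dim E.
\end{equation}

\emph{Step 2: the choice of two factors.}
Let $\eta > 0$, and divide the unit sphere of $\|\cdot\|_Q$ into a finite number $\kappa(\eta)$ of sets of diameter at most $\eta$. Then at least $N^2/\kappa(\eta)$ pairs $(j,l)$ satisfy $\|u_j-u_l\|_Q \le \eta$. By \eqref{eq:second_order}, at most $N\eta^{-2}\dim E$ pairs satisfy $\|R_l^*R_j\| > \eta$. So we can choose indices $j = j(N)$ and $l = l(N)$ such that $\|u_j-u_l\|_Q \to 0$ and $\|R_l^*R_j\| \to 0$ as $N \to \infty$.

From now on, all limits are taken along a subsequence on which $b_{N-1}/b_N$ tends to its lower limit $\beta$, and on which $u_j$ and $u_l$ tend to a tensor $u$. We may assume that $\beta < \infty$. Put $w = Qu$. Then $\langle u,w\rangle = \|u\|_Q^2 = 1$, and for all $v,v' \in E$,
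\begin{equation}\label{eq:factorize}
  \langle A_jv,A_lv'\rangle \longrightarrow \langle v,w\rangle\,\overline{\langle v',w\rangle}.
\end{equation}

Fix $i$. For an operator $a$ on $H_i$, we also write $a$ for its action on the $i$-th factor of $E$, and we write $a_{[j]}$ for its action on the $j$-th factor of $H_i^{\otimes N}$. Let $\sigma_i(a) = \langle au,w\rangle$. Taking $Z = (a'_{[l]})^*X_ia_{[j]}$ in \eqref{eq:first_order} and using \eqref{eq:factorize}, we find that
\begin{equation}\label{eq:local}
  \tr\big((a'_{[l]})^*X_ia_{[j]}X_i\big) = \langle A_j(au_j),A_l(a'u_l)\rangle \longrightarrow \sigma_i(a)\overline{\sigma_i(a')}
\end{equation}
for all operators $a,a'$ on $H_i$. The case $a' = I$ shows that $\sigma_i$ is a limit of states, and hence a state. So there are an orthonormal basis $(e_{i,r})_r$ of $H_i$ and numbers $s_{i,r} \ge 0$ with $\sum_r s_{i,r} = 1$ such that $\sigma_i(a) = \sum_r s_{i,r}\langle ae_{i,r},e_{i,r}\rangle$.

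\emph{Step 3: contraction.}
Let $\delta > 0$ and $c_{i,r} = (s_{i,r}+\delta)^{-1/2}$. Define $G_i$ on $H_i$ by $G_ie_{i,r} = c_{i,r}e_{i,r}$, and let $G = G_1 \otimes \cdots \otimes G_m$. Let $V_{i,r}^j : H_i^{\otimes(N-1)} \to H_i^{\otimes N}$ be the isometry that inserts $e_{i,r}$ in position $j$, and define
\[
  X_i' = \sum_r c_{i,r}(V_{i,r}^l)^*X_iV_{i,r}^j.
\]
If $a^{rt}$ is the matrix unit sending $e_{i,t}$ to $e_{i,r}$, then $V_{i,r}^j(V_{i,t}^j)^* = a^{rt}_{[j]}$. Hence \eqref{eq:local} gives
\[
  \|X_i'\|_{S_2}^2 = \sum_{r,t}c_{i,r}c_{i,t}\tr\big((a^{rt}_{[l]})^*X_ia^{rt}_{[j]}X_i\big) \longrightarrow \sum_r c_{i,r}^2s_{i,r}^2 \le 1.
\]

Let $U_j$ denote the Kronecker product $U$ with the factor $u_j$ omitted. For $\mathbf{r} = (r_1,\ldots,r_m)$, put $e_{\mathbf r} = \bigotimes_i e_{i,r_i} \in E$ and $c_{\mathbf r} = \prod_i c_{i,r_i}$. The operator $\bigotimes_i V_{i,r_i}^j$ inserts $e_{\mathbf r}$ into $U_j$ as the $j$-th Kronecker factor. So by \eqref{eq:factorize},
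\[
  \frac{1}{b_N}\langle (X_1' \otimes \cdots \otimes X_m')U_j,U_l\rangle = \sum_{\mathbf r}c_{\mathbf r}\langle A_je_{\mathbf r},A_le_{\mathbf r}\rangle \longrightarrow \langle Gw,w\rangle.
\]
By \eqref{eq:CS}, the left-hand side has modulus at most $(b_{N-1}/b_N)\prod_i\|X_i'\|_{S_2}$. Therefore $\langle Gw,w\rangle \le \beta$. Finally, $\gamma(u) \le \|u\|_Q = 1$ and $\|G_i^{-1}\|_{S_2}^2 = 1+\delta\dim H_i$, so
\[
  1 = |\langle u,w\rangle|^2 \le \langle G^{-1}u,u\rangle\langle Gw,w\rangle \le \beta\prod_{i=1}^m(1+\delta\dim H_i)^{1/2}.
\]
Letting $\delta \to 0$ gives $\beta \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The inequality $\gamma(u \boxtimes v) \ge \gamma(u)\gamma(v)$ follows by testing with tensor products of operators.

For the converse, we first treat the case $v = u \ne 0$. Given $\eta > 0$, define a Hilbert space norm on $E$ by
\[
  \|cu+y\|_Q^2 = (1+\eta)|c|^2\gamma(u)^2 + (1+\eta^{-1})\|y\|^2 \qquad (c \in \bC,\ y \perp u).
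\]
Then $\gamma(cu+y) \le |c|\gamma(u)+\|y\| \le \|cu+y\|_Q$, so Lemma \ref{lem:ratio} applies. By the first paragraph,
\[
  \gamma(u \boxtimes u)^{2N} \le \gamma(u^{\boxtimes 2N})^2 \le b_{2N}\|u\|_Q^{4N}.
\]
Taking $2N$-th roots and letting $N \to \infty$, we get $\gamma(u \boxtimes u) \le (1+\eta)\gamma(u)^2$. Hence $\gamma(u \boxtimes u) \le \gamma(u)^2$.

Reordering the factors of a Kronecker product does not change its injective norm. So by \eqref{eq:pairing}, both $\gamma(u \boxtimes \overline{u})^2$ and $\gamma(u \boxtimes u)^2$ equal $\eps(u \boxtimes u \boxtimes \overline{u} \boxtimes \overline{u})$. For general $u$ and $v$, another application of \eqref{eq:pairing} now gives
\[
  \gamma(u \boxtimes v)^2 = \eps\big((u \boxtimes \overline{u}) \boxtimes (v \boxtimes \overline{v})\big) \le \gamma(u \boxtimes \overline{u})\,\gamma(v \boxtimes \overline{v}) \le \gamma(u)^2\gamma(v)^2. \qedhere
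\]
\end{proof}

\end{document}
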